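\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\bp}{\bar\partial}
\newcommand{\an}{\widetilde\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Src}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Stability of Vainshtein screening]
{Global nonlinear stability of Vainshtein screening for the cubic Galileon equation}
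\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the static screened solution of the cubic Galileon equation on $\R^{1+3}$ is globally and asymptotically stable under small perturbations without symmetry. The source is a radially nonincreasing mass distribution of any size, subject to mild conditions at the center and at infinity. The smallness threshold is uniform as the source shrinks inside its Vainshtein radius, and the result includes the homogeneous ball and the point mass.
\end{abstract}

\keywords{Galileon; Vainshtein mechanism; null condition; local energy estimates; global existence}
\subjclass[2020]{35L70, 35B35, 83D05}

\maketitle

\section{Introduction}

We study the Cauchy problem for the cubic Galileon equation
\begin{equation}\label{gal}
\Box\phi+(\Box\phi)^2-\pa_\mu\pa_\nu\phi\,\pa^\mu\pa^\nu\phi=\rho(x),
\qquad \Box=-\pt^2+\Delta,
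\end{equation}
on Minkowski space $(\R^{1+3},\eta)$, where $\rho\ge0$ is a given mass distribution. This fully nonlinear wave equation is the decoupling limit of the Dvali--Gabadadze--Porrati theory of gravity \cite{LPR,NR}, and the simplest of the Galileon theories \cite{NRT}. If $\rho$ is radial and $4\pi m(r)$ is the mass in the ball of radius $r$, there is a static solution $\Phi$ with
\begin{equation}\label{static}
\Phi'(r)=\frac r4\,(a(r)-1),\qquad a(r)=\sqrt{1+8m(r)r^{-3}}.
\end{equation}
Between the source and the Vainshtein radius $m(\infty)^{1/3}$, the force $\Phi'$ behaves like $r^{-1/2}$ instead of $r^{-2}$. This suppression is the Vainshtein mechanism \cite{Va}, by which many modified theories of gravity agree with observations in the solar system; see \cite{BD}. The explanation requires $\Phi$ to be dynamically stable, and this is what we shall prove.

Nicolis and Rattazzi \cite{NR} showed that the linearized equation is hyperbolic with positive energy; see also \cite{EW}. Its Green's function for a point mass was studied in \cite{CT}. Brito, Terrana, Johnson and Cardoso \cite{BTJC} evolved \eqref{gal} numerically in spherical symmetry. They found that small perturbations of $\Phi$ disperse, while large ones can destroy well-posedness. For recent simulations, also in spherical symmetry, see \cite{THCS}. To our knowledge, there has been no proof of global existence near $\Phi$, even for radial perturbations.

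When $\rho=0$, small solutions are global by the theory of the null condition \cite{Ch,Kl}. That theory has been extended to small perturbations of the metric \cite{WY,Ya}, and to smooth large backgrounds for which an integrated local energy estimate is assumed \cite{Ya,DHRT}. The present problem has two further difficulties. First, the background is far from flat, so trapping has to be excluded. Second, the physical regime is singular, since for the Sun the Vainshtein radius is about $10^9$ times the radius of the source \cite{BTJC}. The linearized operator has discontinuous coefficients for a homogeneous ball, and its coefficients blow up like $r^{-3/2}$ for a point mass.

Our main observation is that one explicit multiplier gives a local energy estimate for all nonincreasing densities, with a favorable sign on $\rho'$ (Lemma \ref{mult}). It is paired with a uniform elliptic estimate (Lemma \ref{ell}), so that we need to commute only with $\pt$ and rotations. The treatment of the far region is not new. We absorb the errors from variable coefficients in the local energy norm, as in \cite{MS,WY}. We combine the $r^p$ estimate of \cite{DR} with decay in $|x|$, as in \cite{KSS,FM}. The correction of the $r^p$ multiplier for quasilinear equations is an idea of Yang \cite{Ya}.

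We now fix the notation. Greek indices run from $0$ to $3$ and are raised with $\eta={\rm diag}(-1,1,1,1)$; the letters $\al,\be,\ga$ denote multi-indices. Write $r=|x|$, $\om=x/r$, $\jr=\sqrt{1+r^2}$, $\pa=(\pt,\nabla)$, $\an=\nabla-\om\pa_r$ and $L=\pt+\pa_r$. The commuting vector fields are
\[
\Ga=(\pt,\Omega_{12},\Omega_{13},\Omega_{23}),\qquad \Omega_{ij}=x^i\pa_j-x^j\pa_i .
\]
With $\xi=(1,-\om)$, the good derivatives are $\bp_\mu=\pa_\mu-\xi_\mu\pt$, so that $|\bp v|^2=(Lv)^2+|\an v|^2$. Set
\[
\T^{\mu\nu}[v]=\eta^{\mu\nu}\Box v-\pa^\mu\pa^\nu v,\qquad
Q(v_1,v_2)=\T^{\mu\nu}[v_1]\pa_\mu\pa_\nu v_2=Q(v_2,v_1).
\]
Since $\pa_\mu\T^{\mu\nu}=0$, the equation for $u=\phi-\Phi$ is
\begin{equation}\label{pde}
\begin{cases}
\pa_\mu\big((Z^{\mu\nu}+\T^{\mu\nu}[u])\pa_\nu u\big)=0,\qquad Z=\eta+2\T[\Phi],\\
u(0)=u_0,\quad \pt u(0)=u_1 .
\end{cases}
\end{equation}
For nonsmooth $\rho$, it is understood in the sense of distributions, including at $x=0$.

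A \emph{source} is the sum of a point mass $4\pi m_0\de_0$, $m_0\ge0$, and a nonnegative nonincreasing density $\rho(r)$. Thus $m(r)=m_0+\int_0^r\rho(s)s^2ds$. For $K\ge1$, let $\Src_K$ be the class of sources with the following two properties.
\begin{itemize}
\item[(H1)] $m(\infty)\le K$, and $\rho$ is Lipschitz on $(1,\infty)$ with $|\rho'|\le Kr^{-4}$ there.
\item[(H2)] There is $R\in[0,1]$ such that $m(r)\ge r/K$ for $R\le r\le1$. If $R>0$, then $m_0=0$ and $\rho$ is Lipschitz on $(0,R]$ with $R|\rho'|\le K\rho(R)$.
\end{itemize}

The energy and local energy norms are
\begin{align*}
E[v](t)&=\int_{\R^3}\big(a|\pa v|^2+r|\bp v|^2+r^{-1}v^2\big)dx,\\
LE[v](T)&=\int_0^T\!\!\int_{\R^3}\big(a\jr^{-3/2}|\pa v|^2+|\bp v|^2+r^{-2}v^2\big)dxdt .
\end{align*}
We also put
\[
\N(T)^2=\sum_{|\al|\le7}\Big(\sup_{0\le t\le T}E[\Ga^\al u](t)+LE[\Ga^\al u](T)\Big),
\qquad H_n=\sum_{|\al|\le n}|\pa^2\Ga^\al u| .
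\]
We take $u_0,u_1\in C_0^\infty(\mathcal O)$, where $\mathcal O$ is the largest open set on which the source is smooth, and assume $|\nabla^2u_0|\le a/10$. The equation then determines all time derivatives of $u$ at $t=0$.

Our main result is the following.

\begin{theorem}\label{thm}
For every $K\ge1$ there are $\ep_0,C>0$, depending only on $K$, with the following property. If the source belongs to $\Src_K$ and
\begin{equation}\label{small}
\ep:=\N(0)+\|\jr a^{-1}H_3(0)\|_{L^\infty}\le\ep_0,
\end{equation}
then \eqref{pde} has a global solution, which satisfies
\begin{equation}\label{bound}
\N(\infty)+\|\jr a^{-1}H_3\|_{L^\infty_{t,x}}+\|a^{-1}H_3\|_{L^2_tL^\infty_x}\le C\ep .
\end{equation}
It is smooth if the source is smooth. It is unique among solutions with $\pa u,\pa\pt u\in L^\infty_{\rm loc}(L^2(a\,dx))$ and $H_1\le c_0a$, where $c_0$ is a small absolute constant. Moreover, there is a finite energy solution of $\Box u_+=0$ such that
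\begin{equation}\label{asym}
\|a^{-1}\pa^2u(t)\|_{L^\infty}+\|\pa(u-u_+)(t)\|_{L^2}\to0\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

We end the introduction with three remarks.

\begin{remark}
Equation \eqref{gal} is invariant under $\phi\mapsto\la^{-2}\phi(\la t,\la x)$, $\rho\mapsto\rho(\la x)$. The theorem therefore applies to every nonzero source of finite mass such that $\rho'=O(r^{-4})$ at infinity and either $\rho$ is Lipschitz near $0$ or $\liminf_{r\to0}m(r)/r>0$. In particular, it applies to any source with such a tail and $m_0>0$. The mass may be arbitrarily large, and $\rho$ may have infinitely many jumps.
\end{remark}

\begin{remark}
Let $\rho$ be a homogeneous ball or a Gaussian. Then all the sources $\la^{-3}\rho(x/\la)$, $0<\la\le1$, and the limiting point mass lie in a single class $\Src_K$. So $\ep_0$ does not deteriorate as the screening becomes stronger. If the source is supported in $\{r\le1\}$ and the data in $\{r>1\}$, then $\ep$ depends on the source only through its total mass.
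\end{remark}

\begin{remark}
Some restriction on $\rho'$ is necessary for the local energy estimate. In the notation of \eqref{P} below, a steep increase of $\rho$ at a radius where $m>0$ produces a local minimum of $b/(r^2w)$, and hence stably trapped rays. Gaussian beams \cite{Sb} then show that Lemma \ref{KSS} fails. We do not decide nonlinear stability for such sources. Nor do we treat nonspherical sources, or central cusps $\rho\sim r^{-\ga}$ with $0<\ga<2$ and $m_0=0$.
\end{remark}

\section{Preliminaries}

In Sections 2--4, the source is a smooth function on $\R^3$ belonging to $\Src_K$, so that $R>0$. Implicit constants depend only on $K$. General sources are treated in the appendix.

\subsection{The background}
The linearized operator is
\begin{equation}\label{P}
P=Z^{\mu\nu}\pa_\mu\pa_\nu=-w\pt^2+P_0,\qquad
P_0=a\pa_r^2+b\big(2r^{-1}\pa_r+r^{-2}\Delta_\om\big),
\end{equation}
where, by \eqref{static},
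\begin{equation}\label{bw}
b=a+\frac{ra'}2=\frac{a^2+3+8\rho}{4a},\qquad w=b+\frac{a-1}2 .
\end{equation}
The mean density $\bar\rho=3m/r^3$ satisfies $a^2=1+\frac83\bar\rho$. Since $\rho$ is nonincreasing, $\rho\le\bar\rho$. Hence
\[
z:=1-\frac ba=\frac{2(\bar\rho-\rho)}{a^2}\in\Big[0,\frac34\Big],\qquad
\si:=-\frac{2r\rho'}a\ge0,
\]
and $a\simeq b\simeq w$. Differentiation gives
\begin{equation}\label{der}
ra'=-2az,\qquad rb'=az(1-2z)-\si,\qquad r|\nabla Z|\les az+\si .
\end{equation}
In particular, $a$ is nonincreasing and $r^{3/2}a$ is nondecreasing. By (H1) and (H2),
\begin{align}
&1\le a\les1+r^{-3/2},\qquad |Z-\eta|+r|\nabla Z|+z+\si\les r^{-3}\quad(r\ge1),\label{far}\\
&a(1)-1\gtrsim1,\qquad ra\gtrsim1\quad(R/2\le r\le1),\label{mid}\\
&a\simeq a(R),\qquad |\nabla Z|\les a/R\quad(r\le R).\label{core}
\end{align}
For \eqref{core}, note that $\bar\rho-\rho+r|\rho'|\les\rho(R)r/R\les a^2r/R$ when $r\le R$.

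\subsection{Commutation and null forms}
The fields $\Ga$ commute with $P$ and obey the Leibniz rule on $Q$. Thus \eqref{pde} gives
\begin{equation}\label{comm}
P\Ga^\al u=-\sum_{\be+\ga=\al}\binom\al\be Q(\Ga^\be u,\Ga^\ga u).
\end{equation}
For a symmetric tensor $h$, let $P_hv=\pa_\mu((Z^{\mu\nu}+h^{\mu\nu})\pa_\nu v)$. With $h=2\T[u]$, we have $P_h\Ga^\al u=F_\al$, where $F_0=Q(u,u)$ and, for $\al\ne0$, $F_\al$ is the part of the right side of \eqref{comm} with $\be,\ga\ne0$.

The form $Q$ is a sum of terms $\pa_\mu f_1\pa_\nu f_2-\pa_\nu f_1\pa_\mu f_2$, with $f_i$ a first derivative of $v_i$. Substituting $\pa=\xi\pt+\bp$, we get
\begin{equation}\label{null}
|Q(v_1,v_2)|\les|\pa^2v_1||\bp\pa v_2|+|\bp\pa v_1||\pa^2v_2| .
\end{equation}

\begin{lemma}\label{alg}
Every component of $\pa^3v$ in the polar frame, other than $v_{rrr}$, is bounded by $C(1+r^{-1})\sum_{|\al|\le1}|\pa^2\Ga^\al v|$. For $r\ge1$,
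\begin{align}
|\pa^2v|&\les\sum_{|\al|\le1}|\pa\Ga^\al v|+|Pv|,\label{alg1}\\
|\bp\pa v|&\les|\bp v_t|+r^{-1}\sum_{|\al|\le1}|\pa\Ga^\al v|+|\Box v| .\label{alg2}
\end{align}
\end{lemma}

\begin{proof}
A component of the symmetric tensor $\pa^kv$ which is not purely radial has a time index or an angular index. Also $|\an f|\les r^{-1}|\Omega f|$, and $[\Omega,\pa]$ is a translation. This gives the first claim, and it gives \eqref{alg1} once \eqref{P} is solved for $v_{rr}$. For \eqref{alg2}, the only components without an angular index are $Lv_t$ and
\[
Lv_r=Lv_t+\Box v-2r^{-1}v_r-r^{-2}\Delta_\om v .\qedhere
\]
\end{proof}

\subsection{Sobolev-type and elliptic inequalities}
Sobolev embedding in the variables $r$ and $\om$ gives
\begin{align}
r^{3/2}|f(x)|&\les\sum_{j\le1,\,|\ga|\le2}\|(r\pa_r)^j\Omega^\ga f\|_{L^2(|x|/2\le|y|\le|x|)},\label{sob1}\\
r|f(x)|&\les\sum_{j\le1,\,|\ga|\le2}\|\pa_r^j\Omega^\ga f\|_{L^2(|x|\le|y|\le|x|+1)}\qquad(|x|\ge1).\label{sob2}
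\end{align}
The next estimate involves no derivative of $\rho$. It uses the fact that $P_0$ annihilates affine functions.

\begin{lemma}\label{ell}
For $v\in C_0^\infty(\R^3)$, we have $\|a^{1/2}\nabla^2v\|_{L^2}\les\|a^{-1/2}P_0v\|_{L^2}$.
\end{lemma}

\begin{proof}
By rotation invariance, we may assume $v=r\psi(r)Y(\om)$, where $Y$ is a normalized spherical harmonic with $-\Delta_\om Y=\la Y$. Write $P_0v=F(r)Y$. By \eqref{bw},
\begin{equation}\label{ode}
(r^4a\psi')'-(\la-2)r^2b\psi=r^3F .
\end{equation}
The mixed components of $\nabla^2v$ are $\psi'\nabla_\om Y$. The angular block is
\[
\psi'Y\,I+r^{-1}\psi(\nabla_\om^2Y+Y\,I),\qquad
\|\nabla_\om^2Y+Y\,I\|^2_{L^2(S^2)}=(\la-1)(\la-2).
\]
The remaining component $v_{rr}$ is controlled by $FY/a$ and the angular block.

If $\la\ge6$, multiply \eqref{ode} by $-\psi/r^2$ and use $(ra)'=2b-a$. This gives
\[
\int_0^\infty\big(ar^2\psi'^2+(\la b-a)\psi^2\big)dr=-\int_0^\infty rF\psi\,dr .
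\]
Since $\la b-a\ge\la a/12$, we obtain $\int a(\la r^2\psi'^2+\la^2\psi^2)dr\les\int a^{-1}r^2F^2dr$, as required.

If $\la=2$, we need only estimate $W=\psi'$. If $\la=0$, we need only estimate $W=(r\psi)'/r$. Integrating \eqref{ode}, or $(r^2av_r)'=r^2P_0v$, we find in both cases
\[
|W(r)|\le r^{-3}a(r)^{-1}\int_0^rs^2|F(s)|ds .
\]
Since $a(s)\le(r/s)^{3/2}a(r)$ for $s\le r$, it follows that
\[
ra(r)^{1/2}|W(r)|\le\frac1r\int_0^rs\,a(s)^{-1/2}|F(s)|ds .
\]
Hardy's inequality completes the proof.
\end{proof}

\subsection{Weighted decay estimates}
Let $u$ be a smooth solution of \eqref{pde} on $[0,T]$, compactly supported in $x$. Assume that, for a sufficiently small $\ep_1=\ep_1(K)$,
\begin{equation}\label{boot}
H_3\le\ep_1a\jr^{-1}\quad\text{on }[0,T]\times\R^3 .
\end{equation}
We write $\N=\N(T)$, $h=2\T[u]$, $B_s=\{r<s\}$, and
\[
U_n=\sum_{|\al|\le n}|\pa\Ga^\al u|,\qquad V_n=\sum_{|\al|\le n}|\bp\Ga^\al u|+\jr^{-1}U_n .
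\]
By \eqref{comm} and \eqref{boot},
\begin{equation}\label{Pu}
|P\Ga^\al u|\les H_3H_n\le\ep_1a\jr^{-1}H_n,\qquad|\al|\le n\le6 .
\end{equation}

\begin{lemma}\label{ext}
In the region $r\ge1$ we have, for $n\le6$,
\begin{equation}\label{ext1}
H_n\les U_{n+1},\qquad\sum_{|\al|\le n}|\bp\pa\Ga^\al u|\les V_{n+1},
\end{equation}
and, with norms taken over that region,
\begin{equation}\label{ext2}
\|rU_4\|_{L^\infty_{t,x}}+\|U_4\|_{L^2_tL^\infty_x}
+\|r^{3/2}V_4\|_{L^\infty_{t,x}}+\|rV_4\|_{L^2_tL^\infty_x}\les\N .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{alg1} and \eqref{Pu} by absorption. By \eqref{far} and \eqref{Pu}, $|\Box\Ga^\al u|\les r^{-1}H_n$, so \eqref{alg2} gives the second.

Next, $[\Omega,\bp]$ is a combination of good derivatives, and $\pa_r\bp v=\om^j\bp\pa_jv$. Thus \eqref{sob2} and \eqref{ext1} bound $rU_4$ and $rV_4$ by the $L^2$ norms of $U_7$ and $V_7$, respectively, over the shell $|x|\le|y|\le|x|+1$. It remains to note that
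\[
\|U_7\|_{L^\infty_tL^2_x}+\|r^{1/2}V_7\|_{L^\infty_tL^2_x}+\|V_7\|_{L^2_tL^2_x}\les\N .\qedhere
\]
\end{proof}

\begin{lemma}\label{int}
At each time,
\begin{equation}\label{int1}
\|a^{1/2}H_6\|_{L^2(B_1)}+\|a^{-1}H_3\|_{L^\infty(B_1)}\les\|a^{1/2}U_7\|_{L^2(B_2)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $|\al|\le6$. Subtract from $\Ga^\al u$ its mean over $B_2\setminus B_1$, multiply by a cutoff which equals $1$ on $B_1$ and is supported in $B_2$, and apply Lemma \ref{ell}. Since $P_0=P+w\pt^2$, Poincar\'e's inequality and \eqref{Pu} give
\[
\|a^{1/2}H_6\|_{L^2(B_1)}\les\|a^{1/2}U_7\|_{L^2(B_2)}+\ep_1\|a^{1/2}H_6\|_{L^2(B_2)} .
\]
We absorb the last term on $B_1$ and use \eqref{ext1} on $B_2\setminus B_1$. This bounds $M:=\|a^{1/2}H_6\|_{L^2(B_1)}$. It remains to show $H_3\les aM$ in $B_1$.

{\bf Outside the core}. Let $R/2\le r\le1$, and let $\Theta v=\pa^2v-v_{rr}\,\om\otimes\om$. The entries of $\Omega\Theta v$ are linear combinations of those of $\Theta v$ and $\Theta\Omega v$. By Lemma \ref{alg}, $|r\pa_r\Theta v|\les\sum_{|\al|\le1}|\pa^2\Ga^\al v|$. Hence \eqref{sob1}, the monotonicity of $a$, and \eqref{mid} give
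\[
|\Theta\Ga^\al u|\les r^{-3/2}a^{-1/2}M\les aM,\qquad|\al|\le3 .
\]
Since $|v_{rr}|\les|\Theta v|+a^{-1}|Pv|$, \eqref{Pu} yields $H_3\les aM+\ep_1H_3$, which suffices.

{\bf Inside the core}. Let $\|\cdot\|_{p,s}$ denote the $L^p$ norm over $|y|<s$ in the variable $y=x/R$. By \eqref{core} and \eqref{boot}, the spatial part of $G/a(R)$, where $G=Z+h$ or $G=Z+h/2$, is within $C\ep_1$ of a matrix that is uniformly elliptic and uniformly Lipschitz in $y$. The interior $W^{2,6}$ estimate holds for such coefficients, since its proof \cite[Theorem 9.11]{GT} uses only the smallness of their oscillation on small balls. Subtracting an affine function from $v$, we obtain for fixed $s<s'\le1$
\begin{equation}\label{CZ}
\begin{split}
\|\pa^2v\|_{6,s}\les{}&\|a^{-1}G^{\mu\nu}\pa_\mu\pa_\nu v\|_{6,s'}+\|\pa v_t\|_{6,s'}\\
&+\min\big(\|\nabla^2v\|_{2,s'},\,R^{-1}\|\nabla v\|_{6,s'}\big).
\end{split}
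\end{equation}

Put $M'=\|H_5\|_{2,1}$. For $|\al|\le4$, the embedding $H^1\subset L^6$ gives $\|\pa\pt\Ga^\al u\|_{6,1}\les M'$. We have $P_{h/2}u=0$, and $|P_h\Ga^\al u|\les aH_{|\al|-1}$ for $1\le|\al|\le4$. Induction on $|\al|$ in \eqref{CZ}, with finitely many shrinking balls, gives $\|H_4\|_{6,3/4}\les M'$.

Now differentiate \eqref{comm} in $x$. For $|\al|\le3$, \eqref{core} and \eqref{boot} give
\[
|P_h(R\nabla\Ga^\al u)|\les aH_3+a\sum_{|\be|<|\al|}R|\nabla\pa^2\Ga^\be u|,
\qquad R|\pa\pt\nabla\Ga^\al u|\les H_4 .
\]
A second induction gives $R\|\nabla\pa^2\Ga^\al u\|_{6,1/2}\les M'$. By $W^{1,6}\subset C^{1/2}$ and \eqref{mid}, we conclude that on $B_{R/2}$
\[
H_3\les M'\les R^{-3/2}a(R)^{-1/2}M\les aM .\qedhere
\]
\end{proof}

The last two lemmas show that
\begin{equation}\label{pw}
\|\jr a^{-1}H_3\|_{L^\infty_{t,x}}+\|a^{-1}H_3\|_{L^2_tL^\infty_x}\les\N .
\end{equation}
Finally, we estimate the perturbation of the metric. For any symmetric $h$, set $\theta^\nu=h^{\mu\nu}\xi_\mu$ and $\G=|\theta|+|\pa\theta|$.

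\begin{lemma}\label{hlem}
The tensor $h=2\T[u]$ satisfies, with $\de=C\N$,
\begin{gather}
|h|+|\pt h|\le\de a\jr^{-1},\qquad r|\pa_rh|\le\de(a+\si),\label{h1}\\
\|r^{3/2}\G\|_{L^\infty_{t,x}(r\ge1)}+\|r\G\|_{L^2_tL^\infty_x(r\ge1)}\le\de .\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating \eqref{pde}, we have
\[
(Z+h)^{\mu\nu}\pa_r\pa_\mu\pa_\nu u=-(\pa_rZ^{\mu\nu})\pa_\mu\pa_\nu u .
\]
Solve this for $u_{rrr}$ and use Lemma \ref{alg} and \eqref{der}. The result is
\begin{equation}\label{third}
r|\pa^3u|\les(1+r)H_1+\si a^{-1}H_0 .
\end{equation}
Together with \eqref{pw}, this proves \eqref{h1}.

Now let $r\ge1$. Since $\Box u=-(Z-\eta)^{\mu\nu}\pa_\mu\pa_\nu u-Q(u,u)$, \eqref{far}, \eqref{boot} and \eqref{third} give $|\Box u|+|\pa\Box u|\les r^{-1}H_1\les V_2$. Also $\xi^\mu=-L^\mu$, so
\[
\theta^\nu=2(L\pa^\nu u-L^\nu\Box u).
\]
Applying \eqref{alg2} to $u$ and to $\pa u$, and then \eqref{ext1}, we get $\G\les V_2$. Hence \eqref{h2} follows from \eqref{ext2}.
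\end{proof}

\section{Energy and local energy estimates}

For a symmetric tensor $G$ and a vector field $X$, let
\begin{align*}
J^\mu&=G^{\mu\nu}\pa_\nu v\,(Xv+v)-\tfrac12X^\mu G(\pa v,\pa v),\\
B[G,X]&=G^{\mu\nu}\pa_\mu X^\la\,\pa_\nu v\,\pa_\la v
+\big(1-\tfrac12\pa_\mu X^\mu\big)G(\pa v,\pa v)-\tfrac12(XG)(\pa v,\pa v).
\end{align*}
Here $XG$ is computed on Cartesian components. If $v$ is compactly supported in $x$, then
\begin{equation}\label{id}
\frac d{dt}\int(-J^0)dx+\int B[G,X]dx=-\int\pa_\mu(G^{\mu\nu}\pa_\nu v)(Xv+v)dx .
\end{equation}

\subsection{The radial multiplier}

\begin{lemma}\label{mult}
Let $f=2ra/(b+w)$. Then
\[
B[Z,f\pa_r]=c_1v_t^2+c_2v_r^2+c_3|\an v|^2,\qquad c_j\gtrsim a+\si .
\]
Moreover, $f\simeq r$ and $|f'|\les1+\si/a$. For $r\ge1$, we have $c_j=\frac12+O(r^{-3})$, $f=r+O(r^{-2})$ and $f'=1+O(r^{-3})$.
\end{lemma}

\begin{proof}
For any radial function $f$, a direct computation gives
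\[
c_1=\frac{(r^2wf)'}{2r^2}-w,\qquad
c_2=a+\frac{r^2a^2}2\Big(\frac f{r^2a}\Big)',\qquad
c_3=b-\frac{(bf)'}2 .
\]
Introduce
\[
e=1-\frac1a,\qquad d=\frac{b+w}2,\qquad s=\frac da=1-z+\frac e4,\qquad p=\frac{a-1}{4d}=\frac e{4s} .
\]
Then $f=r/s$, $w=(1+p)d$ and $b=(1-p)d$. By \eqref{bw}, $b/a\ge(1+3a^{-2})/4$. It follows that
\begin{equation}\label{range}
z\le\frac32e,\qquad\frac{23}{48}\le s\le\frac54,\qquad\frac wa\ge\frac23,\qquad0\le p\le\frac12 .
\end{equation}
From \eqref{der},
\[
rd'=az\Big(\frac12-2z\Big)-\si,\qquad rp'=-q+\frac{p\si}d,\qquad q:=\frac z{2s}(1+p-4pz).
\]
We have $r^2wf=r^3a(1+p)$, $bf=ra(1-p)$ and $f/(r^2a)=1/(rd)$. Therefore
\begin{align*}
c_1&=\frac a2\Big[\Big(1-\frac e2\Big)(1+p)-q\Big]+\frac{p\si}{2s},\\
c_2&=a\Big[1-\frac{s+z(\frac12-2z)}{2s^2}\Big]+\frac\si{2s^2},\\
c_3&=\frac a2\Big[\Big(1+\frac e2\Big)(1-p)-q\Big]+\frac{p\si}{2s}.
\end{align*}
We claim that
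\begin{equation}\label{claim}
q\le\frac37(1+p),\qquad q\le\frac67(1-p),\qquad\frac{s+z(\frac12-2z)}{2s^2}\le\frac67 .
\end{equation}

Suppose first that $z\le\frac12$. Then $s\ge1-\frac56z\ge\frac7{12}$, so $z/(2s)\le\frac37$, which gives the first inequality. The second follows because
\[
\frac{1+p}{1-p}=\frac wb=1+\frac e{2(1-z)}\le2 .
\]
For $z\le\frac14$, we have $s\ge\frac34$, so the third quotient is at most $\frac23+\frac1{36}$. For $\frac14\le z\le\frac12$, it is at most $1/(2s)\le\frac67$.

Suppose next that $z\ge\frac12$. Then $q\le\frac z{2s}(1-p)\le\frac{18}{23}(1-p)$, and by \eqref{range},
\[
\frac q{1+p}\le\frac z{2s}\,\frac bw=\frac{z(1-z)}{2s\,(w/a)}\le\frac9{23}<\frac37 .
\]
The third quotient is at most $(s-\frac14)/(2s^2)\le\frac12$. This proves \eqref{claim}.

Since $0\le e\le1$, we deduce $c_j\ge a/28+2p\si/5$ for $j=1,3$, and $c_2\ge a/7+8\si/25$. For $r\le1$, we have $p\gtrsim1$ by \eqref{mid}. For $r\ge1$, we have $\si\les1$ by \eqref{far}. Hence $c_j\gtrsim a+\si$ everywhere. The remaining assertions follow from the formulas above and \eqref{far}.
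\end{proof}

\subsection{The perturbed operator}

\begin{lemma}\label{KSS}
Let $h$ be smooth and symmetric, and satisfy \eqref{h1} and \eqref{h2} on $[0,T]$ with $\de$ sufficiently small, depending only on $K$. Then, for smooth $v$ compactly supported in $x$,
\[
\|v\|_*^2:=\sup_{[0,T]}E[v]+LE[v](T)\les E[v](0)+\|\jr a^{-1/2}P_hv\|^2_{L^2_tL^2_x} .
\]
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. With large constants $\Lambda$ and $A$, chosen in this order, let
\[
X=g\pt+f\pa_r,\qquad g(r)=A+\int_0^r\chi(\tau/\Lambda)(1-\tau^{-3/2})d\tau .
\]
We shall apply \eqref{id} with $G=Z+h$ and the vector field $X+g_1\pt$, where
\[
g_1=-\tfrac12\chi(r)\,r\kappa,\qquad\kappa=h^{\mu\nu}\xi_\mu\xi_\nu .
\]
Put $D=(a+\si)\jr^{-3/2}|\pa v|^2+|\bp v|^2$.

{\bf The main term}. We have $B[Z,X]=B[Z,f\pa_r]+ag'v_tv_r$. The last term vanishes for $r\le\Lambda$. For $r\ge\Lambda$, Lemma \ref{mult} gives
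\[
B[Z,X]=\frac{g'}2(Lv)^2+\frac{1-g'}2(v_t^2+v_r^2)+\frac12|\an v|^2+O(r^{-3}|\pa v|^2).
\]
Here $g'\ge0$ and $1-g'\ge r^{-3/2}$. For large $\Lambda$, we therefore have
\begin{equation}\label{main}
B[Z,X]\gtrsim D\quad\text{on }\R^3 .
\end{equation}

{\bf The energy}. For the pair $(Z,X)$,
\[
-J^0=\frac g2\big(wv_t^2+av_r^2+b|\an v|^2\big)+wfv_tv_r+wvv_t .
\]
By \eqref{far}, this equals
\[
\frac A2\big(wv_t^2+av_r^2+b|\an v|^2\big)+\frac r2|\bp v|^2+vv_t
+O\big(a|\pa v|^2+a^{1/2}r^{-1}|v||\pa v|\big),
\]
with a constant independent of $A$. By Hardy's inequality, the integral of the error is $O(\int a|\pa v|^2dx)$. Since $\int vv_r\,dx=-\int r^{-1}v^2dx$,
\[
\int\Big(\frac r2(Lv)^2+vv_t\Big)dx=\int\Big(\frac r2\Big(Lv+\frac vr\Big)^2+\frac{v^2}{2r}\Big)dx .
\]
Thus $\int(-J^0)dx\simeq E[v]$ for large $A$. We have $|h||X|\les\de a$ and $|g_1|\les\de$. So, again by Hardy's inequality, the terms involving $h$ or $g_1$ change this integral by $O(\de E[v])$.

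{\bf Errors near the source}. For $r\le2$, we have $|\pa X|\les1+\si/a$ and $|Xh|\les\de(a+\si)$. Hence $|B[h,X]|\les\de D$.

{\bf Errors away from the source}. Let $r\ge1$. Note that $r^{-3/4}|\pa v||\bp v|\les D$ and $|\kappa|+|\pa\kappa|\les\G\le\de r^{-3/2}$. For any symmetric tensor $k$,
\[
k(\pa v,\pa v)=k(\xi,\xi)v_t^2+2k(\xi,\bp v)v_t+k(\bp v,\bp v).
\]
Since $\pt\xi=L\xi=0$, taking $k=h$, $\pt h$ and $Lh$ gives
\begin{gather*}
|h(\pa v,\pa v)|+|(\pt h)(\pa v,\pa v)|\les\de D,\\
r(Lh)(\pa v,\pa v)=r(L\kappa)v_t^2+O\big(\de D+r\G|\pa v||\bp v|\big).
\end{gather*}
Write $X=rL+X'$, where $X'=O(1)\pt+O(r^{-2})\pa_r$ and $|\pa X'|\les r^{-3/2}$. We have $\pa_\mu(rL^\mu)=3$ and $\pa_\mu(rL^\la)\pa_\la v=\bp_\mu v$. Consequently,
\begin{equation}\label{err1}
B[h,X]=-\tfrac12r(L\kappa)v_t^2+O\big(\de D+r\G|\pa v||\bp v|\big).
\end{equation}

The first term is cancelled by $g_1\pt$, whose contribution to $B$ is
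\[
B_1=G^{\mu\nu}\pa_\mu g_1\,\pa_\nu v\,v_t-\tfrac12(\pt g_1)G(\pa v,\pa v)-\tfrac12g_1(\pt h)(\pa v,\pa v).
\]
Indeed, $|g_1|+|\pa g_1|\les r\G\les\de r^{-1/2}$ and $G-\eta=O(r^{-1})$. At the cost of $O(\de D)$, we may thus replace $G$ by $\eta$ and drop the last term. Since $\xi^\mu\pa_\mu=-L$ and $|\eta(\pa v,\pa v)|\les|\pa v||\bp v|$, we get
\begin{equation}\label{err2}
\begin{split}
B_1&=-(Lg_1)v_t^2+O\big(\de D+r\G|\pa v||\bp v|\big)\\
&=\tfrac12\chi\,r(L\kappa)v_t^2+O\big(\de D+r\G|\pa v||\bp v|\big).
\end{split}
\end{equation}
The leading terms in \eqref{err1} and \eqref{err2} cancel for $r\ge2$, and they are $O(\de D)$ for $1\le r\le2$. Finally, by \eqref{h2},
\[
\int_0^T\!\!\int_{r\ge1}r\G|\pa v||\bp v|\,dxdt
\le\de\|\pa v\|_{L^\infty_tL^2_x}\|\bp v\|_{L^2_tL^2_x}\le\de\|v\|_*^2 .
\]

{\bf Conclusion}. By \eqref{far},
\[
\jr^{-1}a^{1/2}|(X+g_1\pt)v+v|\les a^{1/2}\jr^{-1}|\pa v|+|\bp v|+r^{-1}|v| .
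\]
Integrating \eqref{id} and using \eqref{main}, we obtain for small $\de$
\[
\sup_{[0,T]}E[v]+\int_0^T\!\!\int D\,dxdt\les E[v](0)+\de\|v\|_*^2+\|\jr a^{-1/2}P_hv\|_{L^2_tL^2_x}\|v\|_* .
\]
To recover the undifferentiated term in $LE$, integrate $L(rv^2)=v^2+2rvLv$ against $dr\,d\om\,dt$, as in \cite{FM}. This gives
\[
\|v/r\|_{L^2_tL^2_x}\les\|r^{-1/2}v(T)\|_{L^2}+\|Lv\|_{L^2_tL^2_x} .
\]
The lemma follows by absorption.
\end{proof}

\section{Proof of the theorem for smooth sources}

We use the standard local theory, in which the equation is differentiated once to obtain a quasilinear system; see \cite[Section 6.4]{Ho}. It provides a smooth solution, compactly supported in $x$. This solution can be continued as long as $|\pa^2u|/a$ remains small and $\pa^3u$ remains bounded.

\subsection{The nonlinear terms}
Assume \eqref{boot} and $\N=\N(T)\le\ep_1$. Let $|\al|\le7$. In each term $Q(\Ga^\be u,\Ga^\ga u)$ of $F_\al$, both multi-indices have length at most $6$, and one of them has length at most $3$.

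For $r\le1$, we have $|F_\al|\les H_3H_6$. By \eqref{pw} and Lemma \ref{int},
\[
\|a^{-1/2}F_\al\|_{L^2_tL^2_x(r\le1)}\les\|a^{-1}H_3\|_{L^\infty_{t,x}}\|a^{1/2}U_7\|_{L^2_tL^2_x(r\le2)}\les\N^2 .
\]
For $r\ge1$, \eqref{null} and \eqref{ext1} give $|F_\al|\les U_4V_7+V_4U_7$. By \eqref{ext2}, with norms over $r\ge1$,
\begin{equation}\label{Ffar}
\|rF_\al\|_{L^2_tL^2_x}\les\|rU_4\|_{L^\infty_{t,x}}\|V_7\|_{L^2_tL^2_x}+\|rV_4\|_{L^2_tL^\infty_x}\|U_7\|_{L^\infty_tL^2_x}\les\N^2 .
\end{equation}

\subsection{Conclusion of the proof}
By Lemma \ref{hlem}, we may apply Lemma \ref{KSS} to each $v=\Ga^\al u$. This yields $\N\les\ep+\N^2$, and so $\N\les\ep$ if $\ep_1$ is small. In view of \eqref{pw}, both bootstrap assumptions are improved when $\ep_0$ is small compared with $\ep_1$. By continuity, \eqref{bound} holds on the whole interval of existence.

It remains to bound $\pa^3u$, and here the constants may depend on $\rho$. For $r\ge R/4$, use \eqref{third}. In $B_{R/2}$, the proof of Lemma \ref{int} bounds $\pa^2u$ and $\pa^2\pt u$ in $C^{1/2}_x$. At each time, the equation $P_h\nabla u=-(\nabla Z^{\mu\nu})\pa_\mu\pa_\nu u$ is therefore an elliptic equation for $\nabla u$ with H\"older coefficients and H\"older right side. The interior Schauder estimate bounds $\nabla^3u$ in $B_{R/4}$. Thus the solution is global.

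We turn to \eqref{asym}. By \eqref{bound}, the function $t\mapsto\|a^{-1}\pa^2u(t)\|_{L^\infty}$ is Lipschitz and square integrable, so it tends to zero. Likewise, $\int_{B_2}(|\pa u|^2+u^2)dx$ and its time derivative are integrable in $t$, so this quantity tends to zero. By \eqref{far}, \eqref{ext1} and \eqref{Ffar},
\begin{equation}\label{scat}
\|\jr\Box(\chi(r)u)\|_{L^2_tL^2_x}\les\ep .
\end{equation}
The flat local energy estimate $\|\jr^{-1}e^{it|\nabla|}\varphi\|_{L^2_tL^2_x}\les\|\varphi\|_{L^2}$ (see \cite{KSS,MS}) has the dual form
\[
\Big\|\int e^{\pm it|\nabla|}F(t)\,dt\Big\|_{L^2}\les\|\jr F\|_{L^2_tL^2_x} .
\]
Hence the Duhamel integral for $\chi u$ converges in the energy norm as $t\to\infty$. This defines $u_+$ and proves \eqref{asym}. Uniqueness is proved in the appendix for all sources.

\section{Appendix: the case of nonsmooth sources}

We now allow any source in $\Src_K$, and write $\rho$ for the whole measure.

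\subsection{Approximation}
Let $j$ be a smooth, radial, nonincreasing function of integral one, supported in the unit ball and positive for $|x|\le1/2$. Set
\[
j_n=n^3j(n\,\cdot),\qquad\rho_n(x)=(j_n*\rho)\big((1+1/n)x\big).
\]
Convolution preserves the class of radially nonincreasing distributions of mass, so $\rho_n$ is a smooth source. We claim that $\rho_n\in\Src_{K'}$ for all large $n$, with $K'$ depending only on $K$.

For (H1), note that $\rho_n(x)$ is an average of values of $\rho$ at radii at least $|x|$ when $|x|>1$. For (H2), the monotonicity of $m/r^3$ gives $m(2r)\le8m(r)$. Hence $m_n(r)\gtrsim m(r)$ for $r\ge2/n$. If $R>0$, then (H2) holds for $\rho_n$ with $R/2$ in place of $R$. If $R=0$, take $R_n=1/(8n)$. For $|x|\le R_n$,
\[
\rho_n\gtrsim n^3m\big(1/(4n)\big),\qquad|\nabla\rho_n|\les n^4m(2/n)\les n\rho_n(R_n).
\]
Also $m_n(R_n)\gtrsim m(1/(4n))\gtrsim1/n$. This proves the claim.

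The corresponding coefficients satisfy $Z_n\to Z$ almost everywhere and in $C^\infty_{\rm loc}(\mathcal O)$, and $a_n\to a$ locally uniformly in $r>0$. The size \eqref{small} of the data relative to $\rho_n$ therefore tends to $\ep$. Section 4 gives global solutions $u_n$ with these data, which satisfy \eqref{bound} and \eqref{scat} uniformly in $n$.

In particular, $|Z_n|+|\pa^2u_n|\les1+r^{-3/2}$. Integrating inward from $r=1$, we get $|\pa u_n|\les1+r^{-1/2}$. Along a subsequence, $u_n\to u$ in $C^1$ and $\pa^2u_n\to\pa^2u$ weak-$*$ in $L^\infty$, on compact subsets of $\{t\ge0,\ r>0\}$. The fluxes $(Z_n+\T[u_n])\pa u_n$ thus converge weakly away from $x=0$, and they are dominated by the locally integrable function $C(1+r^{-2})$. So $u$ solves \eqref{pde} in the sense of distributions, including at $x=0$, and it attains the data.

The bounds \eqref{bound} and \eqref{scat} pass to the limit by weak lower semicontinuity. They imply \eqref{asym} exactly as before.

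\subsection{Uniqueness}
We use the identity
\begin{equation}\label{anti}
\T^{\mu\nu}[v_1]\pa_\nu v_2-\T^{\mu\nu}[v_2]\pa_\nu v_1
=\pa_\nu\big(\pa^\nu v_1\pa^\mu v_2-\pa^\mu v_1\pa^\nu v_2\big).
\end{equation}
Its right side has zero divergence, by antisymmetry. It holds in the sense of distributions whenever $|\pa^2v_i|\les a$, because all the products are then locally $O(r^{-2})$. In particular, \eqref{pde} is equivalent to the divergence form $\pa_\mu(\pa^\mu\phi+\T^{\mu\nu}[\phi]\pa_\nu\phi)=\rho$ of \eqref{gal}.

Let $u$ and $\tilde u$ be two solutions in the uniqueness class, and let $v=u-\tilde u$. By \eqref{anti},
\[
\pa_\mu(G^{\mu\nu}\pa_\nu v)=0,\qquad G=Z+\T[u+\tilde u],\qquad|G-Z|+|\pt G|\les c_0a .
\]
Since $a$ is nonincreasing and $r^{3/2}a$ is nondecreasing, $a$ is a Muckenhoupt $A_2$ weight. Mollification therefore converges in $L^2(a\,dx)$, and we may test the equation with $v_t$ times a cutoff in time. For small $c_0$, the energy
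\[
\int\big(-G^{00}v_t^2+G^{ij}\pa_iv\,\pa_jv\big)dx
\]
is comparable to $\int a|\pa v|^2dx$, and its time derivative is bounded by a constant times the same quantity. Gronwall's inequality gives $v=0$. The proof of Theorem \ref{thm} is complete.

\end{document}
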